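\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\SSS}{{\mathbb S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cF}{{\mathcal F}}

\begin{document}

\title[The extension theorem for $b$-symplectic manifolds]
{An Elementary Proof of the Extension Theorem for $b$-Symplectic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $Z$ be a regular Poisson manifold of corank one. A theorem of Guillemin, Miranda and Pires says when $Z$ is the exceptional hypersurface of a $b$-symplectic manifold, and shows that the modular class determines this manifold near $Z$. We prove the theorem without the Moser path method. The normal form is obtained by straightening one nowhere vanishing vector field and rescaling the defining function of $Z$ by an explicit factor.
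\end{abstract}

\maketitle

\section{Introduction}

In \cite{GMP}, Guillemin, Miranda and Pires carried part of Radko's classification of stable Poisson surfaces \cite{Radko} over to all even dimensions. A $b$-symplectic form on $M^{2n}$ has a logarithmic pole along a hypersurface $Z$, and it induces there a Poisson structure whose symplectic foliation $\cF$ has codimension one. Their extension theorem states that such a Poisson structure on a compact $Z$ arises in this way exactly when two classes $c_\cF$ and $\sigma_\cF$ vanish. It also states that two extensions are isomorphic near $Z$ exactly when their modular classes have the same image in $H^1_{\mathrm{Poisson}}(Z)$. This paper gives a short and self-contained proof.

The difficulty of the theorem lies in showing that every $b$-symplectic form can be written near $Z$ as
\begin{equation}\label{eq:intro}
p^*\alpha\wedge\frac{du}{u}+p^*\beta,
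\end{equation}
where $p$ is a retraction onto $Z$, $u$ is a defining function, and $\alpha,\beta$ are closed forms on $Z$. In \cite{GMP} this comes from a relative Moser theorem. One joins two $b$-forms by a path, checks that the path is nondegenerate, finds a primitive of the difference by the relative Poincar\'e lemma, and integrates a time-dependent $b$-vector field up to time one. The shortest account we know, by Frejlich, Mart\'inez Torres and Miranda \cite[\S 2.2]{FMM}, follows the same steps.

We instead read $p$ and $u$ off the given form. Write it as $a\wedge\frac{dt}{t}+b$ with $a$ and $b$ smooth and closed. The hyperplanes $\ker a$ have odd dimension, so $b$ has a kernel on them. This kernel is a line field transverse to $Z$, spanned by a vector field $Y$ with $dt(Y)=1$, and $\iota_Yb=g\,a$ for some function $g$. Then \eqref{eq:intro} holds with
$$p=\text{projection along }Y,\qquad u=t\exp\Big(-\int_0^tg\,ds\Big),$$
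the integral being taken along the trajectories of $Y$. The verification is Cartan's formula. Once \eqref{eq:intro} is known, the induced Poisson structure and the modular class can be computed in the model. So we also avoid the splitting theorem and the $b$-Darboux theorem, which are used for that purpose in \cite{GMP}.

Several ingredients are borrowed. The model \eqref{eq:intro} and the obstruction classes are from \cite{GMP,GMP11}; another treatment of the existence statement is in \cite{GL}. The decomposition with $a$ and $b$ closed is the Mazzeo--Melrose splitting \cite{Melrose}, as used in \cite{MO,FMM}. The effect on $\beta$ of changing the modular vector field is recorded in \cite{GMP,MO,Cavalcanti}. Straightening a vector field in order to normalize a closed form is a classical device: see the collar of a cosymplectic hypersurface in a symplectic manifold in \cite[\S 2.2]{FMM}, or the short proof of the Arnol'd--Melrose theorem in \cite{KZ}. Closest to our vector field is one that M\u{a}rcu\c{t} and Osorno Torres \cite[\S 3]{MO} use to compute Poisson cohomology. It vanishes on $Z$ and is Euler-like in the sense of \cite{BLM,Meinrenken}; Remark \ref{rem:euler} explains the relation. Our contribution is the proof of Theorem \ref{thm:normalform}, which we have not found in the literature.

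In section \ref{section:bforms} we fix definitions and split off the polar part of a $b$-symplectic form. In section \ref{section:normalform} we prove the normal form, in section \ref{section:invariants} we recall the invariants of $Z$ and compute them for the model, and in section \ref{section:extension} we deduce the extension theorem. No result of the papers above is used in the proofs, and $Z$ is not assumed to be compact.

\section{Symplectic forms on $b$-manifolds}\label{section:bforms}

As in \cite{GMP}, a \textbf{$b$-manifold} $(M,Z)$ is an oriented manifold with an oriented, properly embedded hypersurface $i:Z\hookrightarrow M$. A tubular neighborhood of $Z$ carries a retraction $q$ onto $Z$. Because of the orientations it also carries a \textbf{defining function} $t$, that is, a function with zero set $Z$ whose differential is nonzero along $Z$. We shrink neighborhoods of $Z$ whenever convenient.

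\begin{definition}
Let $\dim M=2n$. A \textbf{$b$-symplectic form} on $(M,Z)$ is a symplectic form $\omega$ on $M\setminus Z$ such that near $Z$
$$\omega=A\wedge\frac{dt}{t}+B,$$
with $A$ and $B$ smooth across $Z$, and such that $t\,\omega^n$ extends across $Z$ as a volume form. A \textbf{$b$-symplectomorphism} is a diffeomorphism that matches the hypersurfaces and the forms.
\end{definition}

This is the usual notion of a closed nondegenerate section of $\Lambda^2({}^bT^*M)$, since $\frac{dt}{t}$ and the differentials of coordinates along $Z$ form a local frame of ${}^bT^*M$. It does not depend on the choice of $t$.

\begin{lemma}\label{lem:split}
Near $Z$, a $b$-symplectic form can be written as
$$\omega=a\wedge\frac{dt}{t}+b,$$
where $a$ and $b$ are smooth and closed and $a\wedge dt\wedge b^{n-1}$ vanishes nowhere.
\end{lemma}

\begin{proof}
From $d\omega=0$ we get $dA\wedge dt=-t\,dB$, so $i^*A$ is closed. Put $a=q^*i^*A$. Since $i^*(A-a)=0$, the form $(A-a)\wedge dt$ is zero at every point of $Z$, hence divisible by $t$. Thus $b=\omega-a\wedge\frac{dt}{t}$ is smooth. It is closed off $Z$, and therefore everywhere. Finally, $t\,\omega^n=n\,a\wedge dt\wedge b^{n-1}+t\,b^n$, so $a\wedge dt\wedge b^{n-1}$ is nonzero along $Z$, hence near $Z$.
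\end{proof}

\section{The normal form}\label{section:normalform}

\begin{definition}
A \textbf{cosymplectic pair} on $Z^{2n-1}$ consists of a closed one-form $\alpha$ and a closed two-form $\beta$ with $\alpha\wedge\beta^{n-1}$ nowhere zero. Its \textbf{model} is the form
$$\omega_{\alpha,\beta}=p^*\alpha\wedge\frac{dt}{t}+p^*\beta$$
on $Z\times\RR$, where $p$ and $t$ are the two projections.
\end{definition}

The model is closed, and $t\,\omega_{\alpha,\beta}^n=n\,p^*\alpha\wedge dt\wedge p^*\beta^{n-1}$ is a volume form. So it is $b$-symplectic, with exceptional hypersurface $Z\times\{0\}=Z$.

\begin{theorem}\label{thm:normalform}
Let $\omega$ be a $b$-symplectic form on $(M,Z)$. There is a cosymplectic pair $(\alpha,\beta)$ on $Z$ such that a neighborhood of $Z$ in $(M,\omega)$ is $b$-symplectomorphic to a neighborhood of $Z$ in $(Z\times\RR,\omega_{\alpha,\beta})$, by a map which is the identity on $Z$.
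\end{theorem}

\begin{proof}
Take $a$ and $b$ from Lemma \ref{lem:split}. Then $\alpha=i^*a$ and $\beta=i^*b$ form a cosymplectic pair.

Since $a\wedge dt\wedge b^{n-1}\neq0$, the form $b$ is nondegenerate on $\ker a\cap\ker dt$. Its restriction to the $(2n-1)$-dimensional spaces $\ker a$ therefore has constant rank $2n-2$, and the kernel of this restriction is a smooth line field on which $dt$ is nonzero. Let $Y$ be its section with $dt(Y)=1$. The one-form $\iota_Yb$ vanishes on $\ker a$, so
\begin{equation}\label{eq:Y}
\iota_Ya=0,\qquad \iota_Yb=g\,a
\end{equation}
for a smooth function $g$.

Use the trajectories of $Y$ through $Z$ as coordinate lines.\footnote{If $\varphi_s$ is the flow of $Y$, then $t(\varphi_s(z))=s$ for $z\in Z$. So $(z,s)\mapsto\varphi_s(z)$ is injective on its open domain. It is a local diffeomorphism because $Y$ is transverse to the level sets of $t$.} This identifies a neighborhood of $Z$ with an open set $\cU\subset Z\times\RR$ that meets each line $\{z\}\times\RR$ in an interval containing $0$. Here $t$ is the second coordinate and $Y=\partial_t$. Put
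$$G(z,t)=\int_0^tg(z,s)\,ds.$$
The forms $a$ and $b+a\wedge dG$ are closed, and by \eqref{eq:Y} both have zero contraction with $\partial_t$. By Cartan's formula they are invariant under $\partial_t$, so they are pulled back from $Z$. As $G$ vanishes on $Z$, this gives
$$a=p^*\alpha,\qquad b+a\wedge dG=p^*\beta.$$
Hence, with $u=te^{-G}$,
$$\omega=a\wedge\Big(\frac{dt}{t}-dG\Big)+p^*\beta=p^*\alpha\wedge\frac{du}{u}+p^*\beta.$$
On $Z$ we have $u=0$ and $\partial_tu=1$. Shrink the intervals of $\cU$ so that $\partial_tu>0$. Then $(z,t)\mapsto(z,u)$ is the required map.
\end{proof}

\begin{example}
On the cylinder, let $\omega=h(\theta,t)\,d\theta\wedge\frac{dt}{t}$ with $h>0$ and $h(\theta,0)=1$. Then $a=d\theta$, $Y=\partial_t$ and $g=(1-h)/t$. The proof gives $\omega=d\theta\wedge\frac{du}{u}$ with
$$u=t\exp\int_0^t\frac{h(\theta,s)-1}{s}\,ds.$$
\end{example}

\begin{remark}\label{rem:euler}
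By \eqref{eq:Y}, the vector field $E$ with $\iota_E\omega=-a$ is $tY/(1-tg)$. Up to sign conventions, this is the vector field of \cite[\S 3]{MO}. It preserves $\omega$ and is Euler-like, so the normal form could also be derived from the linearization theorem for Euler-like vector fields, which is proved in \cite{BLM,Meinrenken} by a path argument. Since $Y$ has no zeros, we do not need that theorem. The equality $E=u\,\partial_u$ comes out as a by-product.
\end{remark}

\section{Invariants of the exceptional hypersurface}\label{section:invariants}

Let $\Pi$ be a regular Poisson structure of corank one on an oriented manifold $Z^{2n-1}$, and let $\cF$ be its symplectic foliation. The leaves are oriented by their symplectic forms. So orientability of $Z$ amounts to transverse orientability of $\cF$, which the definition of $c_\cF$ presupposes. On every symplectic manifold, the Hamiltonian vector field of a function $f$ is taken to be the one whose contraction with the symplectic form is $-df$.

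\subsection{Defining forms and transverse vector fields}

\begin{definition}
A \textbf{defining pair} for $\Pi$ consists of a one-form $\alpha$ with kernel $T\cF$ and a two-form $\beta$ that pulls back to the symplectic form of each leaf. Its \textbf{Reeb field} is the vector field $v$ with $\alpha(v)=1$ and $\iota_v\beta=0$.
\end{definition}

If $v$ is transverse to $\cF$, a form on $Z$ is determined by its pullbacks to the leaves and its contraction with $v$. Hence \emph{each transverse vector field is the Reeb field of exactly one defining pair}. The Hamiltonian vector field $\xi_f$ of $f\in C^\infty(Z)$ satisfies
\begin{equation}\label{eq:ham}
\alpha(\xi_f)=0,\qquad\iota_{\xi_f}\beta=v(f)\,\alpha-df,
\end{equation}
since the two sides of the second equation agree on $T\cF$ and on $v$.

A closed defining pair is cosymplectic. Conversely, a cosymplectic pair $(\alpha,\beta)$ is a defining pair for exactly one Poisson structure, whose leaves are those of $\ker\alpha$ with the symplectic forms given by $\beta$.

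\begin{lemma}\label{lem:reeb}
A defining pair is closed if and only if its Reeb field is a Poisson vector field.
\end{lemma}

\begin{proof}
The forms $d\alpha$ and $d\beta$ pull back to zero on the leaves, and their contractions with $v$ are $\cL_v\alpha$ and $\cL_v\beta$. So the pair is closed exactly when the local flow of $v$ preserves it. This flow preserves $v$, and $(\alpha,\beta)$ and $(\Pi,v)$ determine each other. Thus it preserves the pair exactly when it preserves $\Pi$.
\end{proof}

\subsection{The two obstruction classes}

The forms that pull back to zero on all leaves are the multiples of $\alpha$, or equivalently the forms whose product with $\alpha$ is zero. They make up a subcomplex of $\Omega(Z)$. Let $j$ be the projection onto the quotient complex $\Omega(Z)/\alpha\wedge\Omega(Z)$.

Write $d\alpha=\lambda\wedge\alpha$. Differentiating gives $d\lambda\wedge\alpha=0$, so $j\lambda$ is closed. If $\alpha$ is closed, write $d\beta=\mu\wedge\alpha$; then $j\mu$ is closed for the same reason.

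\begin{definition}[\cite{GMP11,GMP}]
The \textbf{first obstruction class} is $c_\cF=[j\lambda]$. When a closed $\alpha$ has been fixed, the \textbf{second obstruction class} is $\sigma_\cF=[j\mu]$.
\end{definition}

The next statement is from \cite{GMP11}. Its proof also shows that the classes are well defined.

\begin{proposition}\label{prop:obstruction}
We have $c_\cF=\sigma_\cF=0$ if and only if $\Pi$ has a closed defining pair.
\end{proposition}

\begin{proof}
The defining one-forms are the forms $\pm e^f\alpha$ with $f\in C^\infty(Z)$, and passing to such a form adds $j(df)$ to $j\lambda$. So as $\alpha$ varies, $j\lambda$ runs through exactly the representatives of $c_\cF$. Since $j\lambda=0$ means $d\alpha=0$, the class vanishes if and only if $\alpha$ can be chosen closed.

Fix any closed $\alpha$. The defining two-forms are the forms $\beta+\nu\wedge\alpha$ with $\nu\in\Omega^1(Z)$, and passing to such a form adds $j(d\nu)$ to $j\mu$. Since $j\mu=0$ means $d\beta=0$, the class $\sigma_\cF$ vanishes if and only if $\beta$ can be chosen closed.
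\end{proof}

\subsection{The modular class}

Let $\omega$ be $b$-symplectic on $(M,Z)$. The Hamiltonian vector field $X_F$ of $F\in C^\infty(M)$ extends smoothly across $Z$ and is tangent to $Z$; this is visible in formula \eqref{eq:XF} below, which applies by Theorem \ref{thm:normalform}.

\begin{definition}
We say that $\omega$ \textbf{induces} $\Pi$, or that $(M,\omega)$ is an \textbf{extension} of $(Z,\Pi)$, if $X_F|_Z=\xi_{F|_Z}$ for all $F$. The \textbf{modular vector field} \cite{Weinstein} of a volume form $\Omega$ on $M$ is the derivation $F\mapsto\cL_{X_F}\Omega/\Omega$.
\end{definition}

\begin{proposition}\label{prop:model}
Let $(\alpha,\beta)$ be a closed defining pair for $\Pi$ with Reeb field $v$. Then $\omega=\omega_{\alpha,\beta}$ induces $\Pi$, and the modular vector field of the volume form $t\,\omega^n$ is $v$.
\end{proposition}

\begin{proof}
Let $v$ act on $Z\times\RR$ along the slices $Z\times\{t\}$, and let $\xi_F$ be the Hamiltonian vector field of $F$ on each slice. Then
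\begin{equation}\label{eq:XF}
X_F=\xi_F+v(F)\,t\partial_t-(t\partial_tF)\,v.
\end{equation}
Indeed, the contractions of the three terms with $\omega$ are $v(F)\alpha-d_ZF$ (by \eqref{eq:ham}), $-v(F)\alpha$ and $-(\partial_tF)\,dt$, and they add up to $-dF$. Setting $t=0$ gives the first claim. Off $Z$ the field $X_F$ preserves $\omega$, so
$$\cL_{X_F}(t\,\omega^n)=X_F(t)\,\omega^n=v(F)\,t\,\omega^n.$$
By continuity this gives the second claim.
\end{proof}

Replacing $\Omega$ by $h\Omega$ adds $-X_{\log|h|}$ to the modular vector field. By Theorem \ref{thm:normalform}, Proposition \ref{prop:model} and Lemma \ref{lem:reeb}, the modular vector fields of any extension are therefore tangent to $Z$, and they restrict to Poisson vector fields on $Z$ which all have the same class
$$m(\omega)\in H^1_{\mathrm{Poisson}}(Z)=\{\text{Poisson vector fields}\}/\{\xi_f: f\in C^\infty(Z)\}.$$
This is the image of the modular class under the map called $[p_*]$ in \cite{GMP}. For the model, $m(\omega_{\alpha,\beta})=[v]$.

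\section{The extension problem}\label{section:extension}

We can now prove the extension theorem. The statement in \cite{GMP} is part (a) together with the case $\psi=\mathrm{id}$ of part (b), for compact $Z$.

\begin{theorem}[Guillemin--Miranda--Pires]\label{thm:extension}
Let $\Pi$ be a regular Poisson structure of corank one on an oriented manifold $Z$, with symplectic foliation $\cF$.
\begin{enumerate}[(a)]
\item $(Z,\Pi)$ has a $b$-symplectic extension if and only if $c_\cF=\sigma_\cF=0$.
\item Let $(M_0,\omega_0)$ and $(M_1,\omega_1)$ be extensions. A Poisson automorphism $\psi$ of $Z$ extends to a $b$-symplectomorphism from a tubular neighborhood of $Z$ in $M_0$ onto one in $M_1$ if and only if $\psi_*m(\omega_0)=m(\omega_1)$. In particular, the two extensions are $b$-symplectomorphic near $Z$, by a map which is the identity on $Z$, if and only if $m(\omega_0)=m(\omega_1)$.
\item The classes $m(\omega)$ of extensions are exactly the classes of the Poisson vector fields transverse to $\cF$.
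\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:normalform} and Proposition \ref{prop:model}, the model of each closed defining pair for $\Pi$ is an extension, and each extension is isomorphic near $Z$ to one of these models by a map fixing $Z$ pointwise. So (a) follows from Proposition \ref{prop:obstruction}, and (c) follows from Lemma \ref{lem:reeb}.

The condition in (b) is necessary, because a $b$-symplectomorphism carries the modular vector field of a volume form to the modular vector field of its image.

For sufficiency, we may take $\omega_k=\omega_{\alpha_k,\beta_k}$ with Reeb fields $v_k$, for $k=0,1$. The map $\psi\times\mathrm{id}$ carries $\omega_0$ to the model of the closed defining pair $(\psi_*\alpha_0,\psi_*\beta_0)$, whose Reeb field is $\psi_*v_0$. So we may assume $\psi=\mathrm{id}$, and the hypothesis becomes $v_1=v_0+\xi_f$ for some $f\in C^\infty(Z)$. By \eqref{eq:ham} and $\xi_f(f)=0$, we have $\alpha_0(v_1)=1$ and
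$$\iota_{v_1}(\beta_0+\alpha_0\wedge df)=\big(v_0(f)\,\alpha_0-df\big)+\big(df-v_1(f)\,\alpha_0\big)=0.$$
Thus the defining pair $(\alpha_0,\beta_0+\alpha_0\wedge df)$ has Reeb field $v_1$, and so it equals $(\alpha_1,\beta_1)$. The diffeomorphism
$$(z,t)\mapsto(z,e^{f(z)}t)$$
is the identity on $Z$ and pulls $\frac{dt}{t}$ back to $\frac{dt}{t}+df$. It therefore pulls $\omega_0$ back to $\omega_1$. Its inverse, restricted to a small tubular neighborhood of $Z$, is the required map.
\end{proof}

\begin{example}
The uniqueness statement of \cite{GMP} has to be understood for maps that are the identity on $Z$, as in the last sentence of (b). Take $Z=\SSS^1$ and $\Pi=0$, so that $H^1_{\mathrm{Poisson}}(Z)$ is the space of all vector fields on the circle. The extensions
$$d\theta\wedge\frac{dt}{t}\qquad\text{and}\qquad\big(1+\tfrac12\cos\theta\big)\,d\theta\wedge\frac{dt}{t}$$
have the distinct classes $\partial_\theta$ and $(1+\frac12\cos\theta)^{-1}\partial_\theta$. They are nevertheless related by $\theta\mapsto\theta+\frac12\sin\theta$. Allowing all $\psi$ in (b) leaves only the period of the modular vector field, which is the invariant that Radko \cite{Radko} attaches to each curve.
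\end{example}

\end{document}
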